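# THE AUSTIN–MOTT LAW AND THE ONSET OF DC CONDUCTION FOR HOPPING ON A RANDOM POINT PROCESS

Claude

*Autonomous unpublished manuscript*

We study the response to an oscillating field of particles hopping on a Poisson point process in $\mathbb R^d$, $d\ge2$. For the exclusion process with random site energies that describes variable-range hopping, we prove the Austin–Mott law: at inverse temperature $\beta$ and frequency $\omega$, the real part of the conductivity is asymptotic to an explicit constant times $\beta^{-1}\omega\log^{d+1}(1/\omega)$. No mean field approximation is made. The law is a limiting case of an exact asymptotic formula, valid for small frequencies down to the percolation frequency. We prove the same type of formula for the random walk without energy marks. For this walk, in $d\ge3$, we also show that the transition is sharp: below the percolation frequency, the ratio of the ac to the dc conductivity tends to one.

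## 1. Introduction.

We consider two models of transport on a homogeneous Poisson point process $\xi\subset\mathbb R^d$, $d\ge 2$. In the first, a particle jumps from $x$ to $y$ at rate

$$e^{-|x-y|}.\tag{1.1}$$

This is the case $\alpha=1$ of the walk whose isoperimetric profile and mixing time were estimated by Caputo and Faggionato [5]. In the second, every site $x$ carries an energy $E_x$ and holds at most one electron. An electron at $x$ hops to a vacant site $y$ at rate

$$e^{-|x-y|-\beta(E_y-E_x)^+}.\tag{1.2}$$

This is Mott's variable-range hopping, before the electrons are replaced by a single effective walk or by a resistor network.

The rigorous theory of these models deals mostly with the response to a static field. For the effective walk, invariance principles were proved in [12, 6]. Bounds in agreement with Mott's law for the dc conductivity were obtained in [12, 10], and the sharp exponential rate for the mean field models in [8, 9].

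The other characteristic feature of hopping conduction is an almost linear growth of the conductivity with the frequency. Pollak and Geballe [21] observed it in doped silicon and explained it by charge oscillating within isolated pairs of sites. Austin and Mott [3] applied this *pair approximation* to states near the Fermi level, and predicted that in three dimensions

$$\operatorname{Re}\sigma\approx \text{const}\cdot\beta^{-1}\,\omega\log^4(1/\omega).$$

The constant was discussed by Pollak [20]. At lower frequencies, pairs are expected to give way to finite clusters; this is the cluster approximation of Zvyagin and of Böttger and Bryksin (see [4]). Finally, the dispersion should stop at a frequency set by the percolation threshold of Ambegaokar, Halperin and Langer [1], hence comparable to the dc conductivity. This is the content of the empirical Barton–Nakajima–Namikawa relation. We refer to [7] for a review and to [16] for recent work in the physics literature.

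These predictions rest on approximations and simulations, and we know of no proof of any of them. (The $\omega^2$ law studied in [14] concerns photon absorption at zero temperature, which is a different mechanism.) We shall prove the first two for both models, and the third, on the exponential scale, for the walk (1.1) in $d\ge3$.

There are two main difficulties. Above the percolation frequency, the real part of the conductivity is smaller than the imaginary part by a factor $1/\log(1/\omega)$. It is therefore not determined by a leading order cluster expansion, and a local limit theorem for the relaxation rates is needed. Below that frequency, one has to show that homogenization sets in at a length smaller than any power of the inverse dc conductivity, in a medium that is not uniformly elliptic. General high-contrast estimates such as [2] do not give this directly.

### 1.1. Main results.

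A *network* consists of a finite set $V$, masses $\mu(a)>0$, symmetric conductances $c(a,a')\ge0$ and a function $P:V\to\mathbb R$. Its Dirichlet form is

$$\mathcal E(F)=\sum_{\{a,a'\}}c(a,a')\,(F(a)-F(a'))^2 .$$

Let $A$ be the operator on $\ell^2(\mu)$ with quadratic form $\mathcal E$, so that $-A$ generates the chain with rates $c(a,a')/\mu(a)$. The *susceptibility* of the network is

$$\chi(z)=\langle P,A(z+A)^{-1}P\rangle_\mu,\qquad z\in\mathbb C\setminus(-\infty,0].$$

By Kubo's formula, a weak field of frequency $\omega$ coupled to the polarization $P$ induces a current equal to $\beta\,i\omega\chi(i\omega)$ times the field.

Let $\Lambda_L=[-L/2,L/2]^d$, let $\xi_L$ be the set of sites in $\Lambda_L$, and let $x_1$ denote the first coordinate of $x$.

*Model* 1. The process $\xi$ has intensity $\rho$. We take $V=\xi_L$, $\mu\equiv1$, $c(x,y)=e^{-|x-y|}$ and $P(x)=x_1$.

*Model* 2. The pairs $(x,E_x)$ form a Poisson process on $\mathbb R^d\times[-1,1]$ with intensity $g\,dx\,dE$. The density of states $g>0$ is fixed. We take $V=\{0,1\}^{\xi_L}$, the Fermi–Dirac measure $\mu(\eta)\propto\exp(-\beta\sum_xE_x\eta_x)$, the rates (1.2), and $P(\eta)=\sum_x x_1\eta_x$.

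Writing $\chi_L$ for the corresponding susceptibility, we define the conductivities

$$\sigma_1(z)=z\lim_{L\to\infty}L^{-d}\,\mathbb E\chi_L(z),\qquad \sigma_2(z)=\beta z\lim_{L\to\infty}L^{-d}\,\mathbb E\chi_L(z).$$

The limits exist; see Section 2.1. The dc conductivity is $\sigma_j(0)=\lim_{z\downarrow0}\sigma_j(z)$.

The results are expressed through a Poisson process of intensity $\lambda$. It lives on $\mathbb R^d$ for $j=1$, where we put $E_x=0$, and on $\mathbb R^d\times\mathbb R$ for $j=2$. Set $D=d$ for $j=1$ and $D=d+1$ for $j=2$. Define

$$\kappa(x,y)=|x-y|+\tfrac12\big(|E_x|+|E_y|+|E_x-E_y|\big).$$

An *$s$-cluster* is a connected component of the graph with edges $\{\kappa\le s\}$. Let $\lambda_c=\lambda_c^{(j)}$ be the critical intensity for the percolation of 1-clusters.

For $j=1$, add two sites at $0$ and $x$, and let $\mathcal C_0$ be the 1-cluster of $0$. Set

$$\Phi_1(\lambda)=\frac12\int_{\mathbb R^d}x_1^2\;\mathbb E_\lambda\Big[\frac{\mathbf 1\{x\in\mathcal C_0\}}{|\mathcal C_0|}\Big]dx .$$

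For $j=2$, let $H(\eta)$ be the sum of $|E_y|$ over the occupied sites of positive energy and the vacant sites of negative energy. A hop from $y$ to $y'$ which turns $\eta$ into $\eta'$ has *barrier*

$$h(\eta,\eta')=|y-y'|+\max\{H(\eta),H(\eta')\}.\tag{1.3}$$

Add two sites of zero energy at $0$ and $x$. Consider the two configurations with $H=0$ in which exactly one of them is occupied. Let $h_x$ be the infimum, over finite sequences of hops leading from one configuration to the other, of the largest barrier met. Set

$$\Phi_2(\lambda)=\frac{\pi^2}{8}\int_{\mathbb R^d}x_1^2\;\mathbb P_\lambda(h_x\le1)\,dx .$$

In both cases, put

$$\Psi_j(\lambda)=(d+2)\Phi_j(\lambda)+D\lambda\Phi_j'(\lambda).$$

We shall see that $\Phi_j$ and $\Psi_j$ are finite, positive and continuous on $[0,\lambda_c)$.

**THEOREM 1.1.** *Let $d\ge2$, $j\in\{1,2\}$ and $\lambda_0<\lambda_c^{(j)}$. Write $u=\log(1/\omega)$ and*

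$$\lambda=\rho u^d,\quad\Theta=\rho^2\quad(j=1),\qquad\qquad \lambda=gu^{d+1}/\beta,\quad\Theta=g^2/\beta\quad(j=2).$$

*Then, as $\omega\to0$, uniformly over all $\rho$ (resp., all $\beta$) such that $\lambda\le\lambda_0$,*

$$\operatorname{Re}\sigma_j(i\omega)=\frac\pi2\,\Theta\,\omega\,u^{d+1}\big(\Psi_j(\lambda)+o(1)\big),\qquad \operatorname{Im}\sigma_j(i\omega)=\Theta\,\omega\,u^{d+2}\big(\Phi_j(\lambda)+o(1)\big).$$

For $j=2$, the condition $\lambda<\lambda_c$ says that $\omega>\exp\{-(\lambda_c\beta/g)^{1/(d+1)}\}$. The right-hand side is the critical conductance of [1], which is the exponential in Mott's law for the resistor network [8, 9].

Let $v_d$ be the volume of the unit ball. Since $\int_{|x|\le1}x_1^2\,dx=v_d/(d+2)$, we have $\Psi_1(0)=v_d/4$ and $\Psi_2(0)=\pi^2v_d/8$. This gives the Austin–Mott and Pollak–Geballe laws.

**COROLLARY 1.2.** *If $\omega\to0$ and $u^{d+1}/\beta\to0$, then*

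$$\operatorname{Re}\sigma_2(i\omega)\sim\frac{\pi^3v_d}{16}\,\frac{g^2}{\beta}\,\omega\log^{d+1}(1/\omega).$$

*If $\omega\to0$ and $\rho u^d\to0$, then $\operatorname{Re}\sigma_1(i\omega)\sim\frac{\pi v_d}{8}\rho^2\omega\log^{d+1}(1/\omega)$.*

For $d=3$, the first constant is $\pi^4/12$. If the tunneling factor is written $e^{-2|x-y|/a}$, it becomes $\pi^4a^5/384$, the value given by the pair approximation.

We now turn to lower frequencies in model 1. Let $r_c=(\lambda_c^{(1)}/\rho)^{1/d}$ be the percolation radius.

**THEOREM 1.3.** *Let $d\ge3$. For every $\delta>0$ there exists $c>0$ such that, for all sufficiently small $\rho$,*

$$\Big|\frac{\sigma_1(z)}{\sigma_1(0)}-1\Big|\le e^{-c\,r_c}\qquad\text{whenever }\operatorname{Re}z\ge0,\ |z|\le e^{-(1+\delta)r_c}.$$

*Moreover, $\log\sigma_1(0)=-(1+o(1))\,r_c$ as $\rho\to0$.*

The last statement is the classical critical path estimate [1, 8], which our proof recovers. The new point is the first statement.

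REMARK 1. The function $\omega\mapsto\operatorname{Re}\sigma_1(i\omega)$ is nondecreasing, by (2.2) below. Hence Theorems 1.1 and 1.3 give a sharp transition for $d\ge3$. As $\rho\to0$, the ratio $\operatorname{Re}\sigma_1(i\omega)/\sigma_1(0)$ tends to infinity for $\omega\ge e^{-(1-\delta)r_c}$, and to one for $\omega\le e^{-(1+\delta)r_c}$.

REMARK 2. We do not treat the critical window around the percolation frequency, where a universal scaling curve is conjectured [7]. The analogue of Theorem 1.3 is not proved here for $d=2$, nor for model 2.

The paper is organized as follows. In Section 2 we reduce the problem to finite clusters and compute the susceptibility to leading order. Section 3 contains the local limit theorem and the proof of Theorem 1.1. Theorem 1.3 is proved in Section 4. Constants $c,C$ may change from line to line.

## 2. Reduction to finite clusters.

### 2.1. The variational formula.

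For $z>0$, the spectral theorem gives

$$\chi(z)=\min_F\big\{z^{-1}\mathcal E(F)+\|P-F\|_\mu^2\big\},\qquad \Delta(z):=-z\chi'(z)=z^{-1}\mathcal E(F_z),\tag{2.1}$$

where $F_z=z(z+A)^{-1}P$ is the minimizer. Note that $F_z(a)$ is an average of the values of $P$ on the connected component of $a$.

For a finite set of sites $\mathcal C$, let $\chi_{\mathcal C}$ and $\Delta_{\mathcal C}$ refer to the system confined to $\mathcal C$. Translating $\mathcal C$ changes $P$ by a conserved quantity, and so leaves $\chi_{\mathcal C}$ unchanged.

Partition $\mathcal C$ and suppress the hops between different parts. The susceptibility then becomes the sum of those of the parts, since we obtain a disjoint union of networks in model 1 and a product of independent systems in model 2. By (2.1), the suppression can only decrease $\chi$.

Thus $\mathbb E\chi_L(z)$ is superadditive. It is at most $\mathbb E\,\mathcal E(P)/z\le CL^d/z$. Therefore $L^{-d}\mathbb E\chi_L(z)$ converges to its supremum over $L$. These functions are Stieltjes transforms of measures with bounded total mass. Hence they converge on all of $\mathbb C\setminus(-\infty,0]$, and the limit has the form

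$$\int_{[0,\infty)}\frac{\nu(dk)}{z+k}\tag{2.2}$$

with $\nu$ a finite positive measure.

### 2.2. Rescaling.

Put $N=u$, so that $\omega=e^{-N}$. Divide lengths by $u$ and energies by $u/\beta$. The sites then have the intensity $\lambda$ of Theorem 1.1. In model 2 the energies range over $[-\beta/u,\beta/u]$, and $\beta/u\ge gu^d/\lambda_0\to\infty$. This cutoff enters none of our estimates, and we omit it from the notation.

The network of a finite set $\mathcal C$ now has

$$\mu(a)=Z^{-1}e^{-NH(a)},\qquad c(a,a')=Z^{-1}e^{-Nh(a,a')}.\tag{2.3}$$

In model 1, $H=0$, $Z=1$ and $h(x,y)=|x-y|$. In model 2, $h$ is given by (1.3) and $Z=\prod_{x\in\mathcal C}(1+e^{-N|E_x|})$. In model 2 we have the identity

$$E_x^++(-E_y)^++(E_y-E_x)^+=\kappa(x,y)-|x-y|.$$

It follows that, in both models, a hop between $x$ and $y$ has barrier at least $\kappa(x,y)$, and all such hops together have conductance at most $e^{-N\kappa(x,y)}$.

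Let $\chi(\lambda,N,z)$ and $\Delta(\lambda,N,z)$ be the limits per unit volume for the rescaled system. We regard $\lambda,N,z$ as independent parameters. The original susceptibility per unit volume is $u^{2-d}\chi(\lambda,u,z)$. Set

$$a_N=\lambda^2\quad(j=1),\qquad a_N=\lambda^2N^{-2}\quad(j=2).$$

Dropping the index $j$, Theorem 1.1 is equivalent to

$$\operatorname{Re}\chi(\lambda,N,i\omega)=a_N\big(\Phi(\lambda)+o(1)\big),\qquad \operatorname{Im}\chi(\lambda,N,i\omega)=-\frac{\pi}{2}\frac{a_N}{N}\big(\Psi(\lambda)+o(1)\big).\tag{2.4}$$

Dilating positions and energies by a factor $r$ gives the exact identity

$$\chi(\lambda,rN,z)=r^{d-2}\chi(\lambda r^{-D},N,z),\tag{2.5}$$

and the same identity holds for $\Delta$.

### 2.3. Cluster averages.

Fix $b\in(1,2)$ and $\lambda_1>\lambda_0$ with $\lambda_1b^D<\lambda_c$. Until the end of Section 3 we assume that

$$\lambda\le\lambda_1,\qquad |N+\log z|\le N^{1/2},$$

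and *cluster* means $b$-cluster. We write $\epsilon_N$ for any quantity that is $O(N^{-p})$ for every $p$, uniformly in the other parameters.

Let $m=m(\mathcal C)=|\mathcal C|+\operatorname{diam}\mathcal C$. The network of $\mathcal C$ has total mass at most $m$, and $P$ oscillates by at most $m^2$ on each of its connected components. Hence

$$|F_z-P|\le m^2,\qquad|\nabla F_z|\le m^2,\qquad\Delta_{\mathcal C}\le\chi_{\mathcal C}\le m^5,\tag{2.6}$$

where $\nabla$ denotes the increment along a hop.

Below $\lambda_c$, the diameter of the 1-cluster of a typical site has an exponential tail; see [17], Chapter 3, for $j=1$ and [11] for $j=2$. By scaling, the same holds for our clusters. Counting points in a ball, we find that if at most three sites are added to the process, then the cluster of each of them satisfies

$$\mathbb P_\lambda(m>t)\le Ce^{-ct^{1/d}}.\tag{2.7}$$

Let $f$ be a translation invariant function of finite sets which vanishes on singletons. Let $\langle f\rangle_\lambda$ be the expected sum of $f$ over all clusters, per unit volume. The Mecke formula ([15], Chapter 4) gives

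$$\langle f\rangle_\lambda=\sum_{k\ge2}\frac{\lambda^k}{k!}\int f(\mathcal C)\,e^{-\lambda\operatorname{vol}(\mathcal C)}\,d\mathcal C .\tag{2.8}$$

The integral is over connected $k$-tuples whose first site is at the origin. Here $\operatorname{vol}(\mathcal C)\le Ck$ is the measure of the set of possible neighbors of $\mathcal C$.

If $|f|\le m^p$, the Mecke formula for adjacent pairs and (2.7) give $\langle|f|\rangle_\lambda\le C\lambda^2$. Call a cluster *small* if $m\le K:=(\log N)^{2d}$. In the same way, the clusters which are not small contribute $\lambda^2\epsilon_N$ to $\langle f\rangle_\lambda$.

We shall use the function

$$\varphi(s)=s^{d+2}\Phi(\lambda s^D).$$

By scaling, $\varphi(s)$ is what the definition of $\Phi(\lambda)$ gives when the level 1 is replaced by $s$.

**LEMMA 2.1.** *The functions $\Phi$ and $\Psi$ are finite, continuous and positive on $[0,\lambda_c)$, and $\varphi'(s)=s^{d+1}\Psi(\lambda s^D)$.*

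PROOF. The integrand in the definition of $\Phi$ is $x_1^2$ times the expectation of a bounded function of the 1-cluster of the two added sites. This function vanishes unless the two sites lie in the same 1-cluster. Expand as in (2.8), according to the number $k\ge0$ of further sites. The operator $\lambda\partial_\lambda$ multiplies the $k$th integrand by $k-\lambda\operatorname{vol}(\mathcal C)$. By (2.7), both series converge uniformly on compact subsets of $[0,\lambda_c)$. This gives the regularity claims, with $\lambda\Phi'(\lambda)\to0$ as $\lambda\to0$.

Clearly $\Phi>0$. Since $\Phi_2$ is nondecreasing, $\Psi_2>0$. For $j=1$, the quantity $\lambda^2\varphi(s)$ is the average per unit volume of

$$\sum_{s\text{-clusters }\mathcal C'}\ \sum_{x\in\mathcal C'}(x_1-\bar x_1)^2,\tag{2.30}$$

where $\bar x$ is the barycenter of $\mathcal C'$. This sum can only increase when clusters merge. Isolated pairs alone give $\varphi(s)-\varphi(1)\ge c(s-1)$ for $s>1$ close to 1. Hence $\Psi_1>0$. $\square$

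**LEMMA 2.2.** *We have*

$$\chi(\lambda,N,z)=\langle\chi_{\mathcal C}(z)\rangle_\lambda+\lambda^2\epsilon_N,\qquad \Delta(\lambda,N,z)=\langle\Delta_{\mathcal C}(z)\rangle_\lambda+\lambda^2\epsilon_N .$$

*Both averages may be restricted to small clusters.*

PROOF. Split $\xi_L$ into clusters. By Section 2.1, $\chi_L\ge\sum_{\mathcal C}\chi_{\mathcal C}$.

For the opposite bound, insert in (2.1) the minimizer of the decoupled system. It agrees with the minimizer of $\mathcal C$ on each $\mathcal C$ in model 1, and it is the sum of these minimizers in model 2. By (2.6), along a hop between $x\in\mathcal C$ and $y\in\mathcal C'\ne\mathcal C$ it changes by at most

$$|x-y|+2m(\mathcal C)^2+2m(\mathcal C')^2.$$

Such hops have $\kappa>b$. By the Mecke formula and (2.7), their expected cost per unit volume is at most

$$C\lambda^2z^{-1}\int e^{-N\kappa}\,\mathbf 1\{\kappa>b\}\,(1+|x-y|^2)\le C\lambda^2z^{-1}e^{-Nb},$$

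where the integral is over $x-y$ and, in model 2, over the two energies. Letting $L\to\infty$ proves the first claim, in fact for all $z\ge e^{-N(1+b)/2}$.

Both $\chi(\lambda,N,\cdot)$ and $\langle\chi_{\mathcal C}\rangle_\lambda$ have the form (2.2), so they satisfy $|z^2\chi''|\le2\chi\le C\lambda^2$. Taylor's formula with step $zN^{-p}$ then gives the second claim. $\square$

### 2.4. The susceptibility to leading order.

**PROPOSITION 2.3.** *For $|s-1|\le N^{-1/2}$,*

$$\chi(\lambda,N,e^{-Ns})=a_N\big(\varphi(s)+O(N^{-0.97})\big).$$

PROOF. Put $w=N^{-0.99}$ and $z=e^{-Ns}$. A small cluster has at most $2^K$ states and $K^22^K$ hops, and $Z\le2^K$. These numbers are negligible compared with any positive power of $e^{Nw}$.

Call *$s$-valley* a class of states connected by hops of barrier at most $s$. Let $\chi^0_{\mathcal C}(s)$ be the minimum of $\|P-F\|^2_\mu$ over the functions $F$ that are constant on $s$-valleys. We claim that, for small clusters,

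$$\chi^0_{\mathcal C}(s-w)-\epsilon_N\le\chi_{\mathcal C}(z)\le\chi^0_{\mathcal C}(s+w)+\epsilon_N .\tag{2.10}$$

For the upper bound, insert the minimizer of $\chi^0_{\mathcal C}(s+w)$ in (2.1). It varies only along hops with $c/z\le e^{-Nw}$, and there by at most $m^2$.

For the lower bound, note that $\mathcal E(F_z)\le zm^5$. Hence $|\nabla F_z|^2\le m^5Ze^{-Nw}$ along hops of barrier at most $s-w$. Thus $F_z$ is within $\epsilon_N$ of a function constant on $(s-w)$-valleys, and (2.10) follows.

By Lemma 2.1, $\varphi$ is uniformly Lipschitz near 1. It therefore suffices to prove that

$$\langle\chi^0_{\mathcal C}(s)\rangle_\lambda=a_N\big(\varphi(s)+O(N^{-0.97})\big)\qquad\text{for }|s-1|\le2N^{-1/2}.$$

In model 1 the valleys are the $s$-clusters, and (2.30) gives this with no error.

Consider model 2. Call a site *soft* if $|E_x|\le w$. Call a state *low* if only soft sites contribute to $H$. The other states have total mass at most $me^{-Nw}$. Discarding their masses thus changes $\chi^0_{\mathcal C}$ by at most $m^5e^{-Nw}$.

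If $\mathcal C$ has at most one soft site, then distinct low states have distinct particle numbers, and the contribution of $\mathcal C$ vanishes. By the Mecke formula and (2.7), the clusters with three or more soft sites contribute $O(\lambda^3w^3)=O(a_NN^{-0.97})$.

Suppose that there are exactly two soft sites $x,y$. Only the two low states with one electron on $\{x,y\}$ matter. If their masses are $\mu_1,\mu_2$, they contribute

$$(x_1-y_1)^2\,\frac{\mu_1\mu_2}{\mu_1+\mu_2}$$

when they lie in the same $s$-valley, and zero otherwise. Up to a factor $1+O(me^{-Nw})$, the last fraction equals $J(NE_x,NE_y)$, where

$$J(t,t')=\Big(8\cosh\frac t2\,\cosh\frac{t'}2\,\cosh\frac{t-t'}2\Big)^{-1}.$$

Since $\int\operatorname{sech}(t'/2)\operatorname{sech}((t-t')/2)\,dt'=2t/\sinh(t/2)$, we have

$$\iint J\,dt\,dt'=\frac18\int_{\mathbb R}\frac{4t}{\sinh t}\,dt=\frac{\pi^2}{4}.$$

Replacing $E_x$ and $E_y$ by zero changes every barrier by at most $2w$. Moreover, a sequence of hops with barriers at most $b$ never moves an electron between clusters. Deleting its hops in the other clusters does not raise the remaining barriers. Hence the indicator that the two states share an $s$-valley lies between the indicators of $\{h_{y-x}\le s-2w\}$ and $\{h_{y-x}\le s+2w\}$, computed for the environment seen from $x$.

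We now apply the Mecke formula to unordered pairs of soft sites. Pairs in clusters with a third soft site again give an error $O(\lambda^3w^3)$. Up to the errors already listed, $\langle\chi^0_{\mathcal C}(s)\rangle_\lambda$ lies between the two values of

$$\frac{\lambda^2}{2}\iint_{[-w,w]^2}J(NE,NE')\,dE\,dE'\int x_1^2\,\mathbb P_\lambda(h_x\le s\pm2w)\,dx=a_N\big(\varphi(s\pm2w)+\epsilon_N\big).$$

This completes the proof. $\square$

## 3. Proof of Theorem 1.1.

Proposition 2.3 determines the average of $\Delta$ over intervals of $\log z$ much longer than $N^{0.03}$. To obtain the real part of the conductivity, we need $\Delta$ at a single frequency. We shall show that $\Delta$ is almost constant on intervals of length

$$T=N^{1/10}.$$

The reason is that a shift of $\log z$ can be traded for a shift of $N$, and, by (2.5), this is a very small change of the intensity.

### 3.1. Trading frequency for temperature.

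We now display the dependence of $\chi_{\mathcal C}$ and $\Delta_{\mathcal C}$ on $N$.

**LEMMA 3.1.** *For every small cluster and every $|v|\le T$,*

$$\big|\Delta_{\mathcal C}(N+v,\omega)^{1/2}-\Delta_{\mathcal C}(N,\omega e^v)^{1/2}\big|^2\le CN^{-7/5}\chi_{\mathcal C}(N,\omega e^v)+\epsilon_N .$$

PROOF. For the parameters $(N,\omega e^v)$, the functional in (2.1) is

$$\sum\alpha\,(\nabla F)^2+\sum\mu\,(P-F)^2,\qquad \alpha=Z^{-1}e^{-v}e^{-N(h-1)}.$$

For $(N+v,\omega)$, the coefficients are $Z/Z'$ times

$$\alpha'=\alpha e^{-v(h-1)},\qquad\mu'=\mu e^{-vH},$$

where $Z'$ is the new normalization. Each site changes $\log Z$ by $O(T/N)$, so $Z/Z'=1+O(KT/N)$. This common factor does not affect the minimizer, and $(KT/N)^2\le N^{-7/5}$ for large $N$. We may therefore ignore it.

Let $F,F'$ be the two minimizers and let $G=F'-F$. Subtracting the two Euler–Lagrange equations gives

$$\sum\alpha'(\nabla G)^2+\sum\mu'G^2=-\sum(\alpha'-\alpha)\nabla F\,\nabla G-\sum(\mu'-\mu)(F-P)G .$$

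By Schwarz' inequality, $\sum\alpha'(\nabla G)^2\le Q$, where

$$Q=\sum4\sinh^2\Big(\frac{v(h-1)}2\Big)\,\alpha(\nabla F)^2+\sum4\sinh^2\Big(\frac{vH}2\Big)\,\mu(P-F)^2 .$$

We also have $\sum(\sqrt{\alpha'}-\sqrt\alpha)^2(\nabla F)^2\le Q$. By (2.1) and the triangle inequality, the left-hand side of the lemma is at most $4Q$.

The hops with $|h-1|\le N^{-4/5}$ and the states with $H\le N^{-4/5}$ contribute at most $CT^2N^{-8/5}\chi_{\mathcal C}=CN^{-7/5}\chi_{\mathcal C}$ to $Q$. For the remaining terms, we claim that

$$\alpha(\nabla F)^2\le Zm^6e^Te^{-N|h-1|},\qquad\mu(P-F)^2\le m^4e^{-NH}.\tag{3.1}$$

The second bound follows from (2.6), and so does the first when $h\ge1$.

Suppose that $h<1$. By the Euler–Lagrange equation, the flow $\alpha\nabla F$ has sources of total strength at most $\sum\mu|P-F|\le m^3$. This flow runs from higher to lower values of $F$, so it has no cycles. Hence it carries at most $m^3$ along each hop. Thus $\alpha(\nabla F)^2\le m^6/\alpha$, which proves (3.1).

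Finally, $4\sinh^2(t/2)\le e^{|t|}$. By (3.1), the remaining terms of $Q$ add up to at most

$$K^C4^Ke^Te^{-(N-T)N^{-4/5}}=\epsilon_N.\qquad\square$$

### 3.2. The local limit theorem.

**PROPOSITION 3.2.** *Uniformly in $|v|\le T$ and $\lambda\le\lambda_0$,*

$$\Delta(\lambda,N,\omega e^v)=\frac{a_N}{N}\big(\Psi(\lambda)+o(1)\big).$$

PROOF. Average Lemma 3.1 over small clusters. Lemma 2.2 and Proposition 2.3 give

$$\big|\Delta(\lambda,N+v,\omega)^{1/2}-\Delta(\lambda,N,\omega e^v)^{1/2}\big|^2\le Ca_NN^{-7/5}=o(a_N/N).$$

Let $r=1+v/N$. By (2.5),

$$\Delta(\lambda,N+v,\omega)=r^{d-2}\Delta(\lambda r^{-D},N,\omega).$$

In (2.8), replacing $\lambda$ by $\lambda r^{-D}$ multiplies the weight of each small cluster by $1+O(KT/N)$. Since $\Delta_{\mathcal C}\ge0$, Lemma 2.2 yields

$$\Delta(\lambda r^{-D},N,\omega)=(1+o(1))\,\Delta(\lambda,N,\omega)+\lambda^2\epsilon_N.$$

Combining these three relations, we obtain, uniformly in $|v|\le T$,

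$$\Delta(\lambda,N,\omega e^v)=(1+o(1))\,\Delta(\lambda,N,\omega)+o(a_N/N).\tag{3.2}$$

On the other hand, $T/N=N^{-0.9}\gg N^{-0.97}$. Hence Proposition 2.3 and Lemma 2.1 give

$$\int_0^T\Delta(\lambda,N,\omega e^v)\,dv=\chi(\lambda,N,\omega)-\chi(\lambda,N,\omega e^T)=a_N\frac TN\big(\Psi(\lambda)+o(1)\big).$$

Together with (3.2), this proves the claim. $\square$

### 3.3. Conclusion.

By (2.2), $\Delta(z)=z\int(z+k)^{-2}\nu(dk)$. Therefore $|\Delta(\omega e^v)|\le C\Delta(\omega)$ when $v$ ranges over a compact subset of the strip $|\operatorname{Im}v|<\pi$.

Take any sequence of parameters with $N\to\infty$ and $\lambda\le\lambda_0$. The analytic functions

$$v\mapsto \frac N{a_N}\Delta(\lambda,N,\omega e^v)-\Psi(\lambda)$$

are locally bounded in the strip. By Proposition 3.2, they tend to zero for real $v$. By Vitali's theorem, they tend to zero locally uniformly in the strip. Hence

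$$\chi(\lambda,N,i\omega)=\chi(\lambda,N,\omega)-\int_0^{i\pi/2}\Delta(\lambda,N,\omega e^v)\,dv=\chi(\lambda,N,\omega)-\frac{i\pi}2\frac{a_N}N\big(\Psi(\lambda)+o(1)\big).$$

The first term on the right is real, and equals $a_N(\Phi(\lambda)+o(1))$ by Proposition 2.3. This proves (2.4), and thus Theorem 1.1. $\square$

## 4. Proof of Theorem 1.3.

In this section $j=1$ and $d\ge3$. Put $N=r_c$. Divide lengths by $N$ and multiply rates by $e^N$. The process then has intensity $\lambda_c$, and the conductances are

$$c_{xy}=e^{-N(|x-y|-1)}\le e^N .$$

Writing $F=P+f$ in (2.1), we get $\sigma_1(z)=N^{2-d}e^{-N}S(e^Nz)$, where

$$S(z)=\sup_LL^{-d}\,\mathbb E\min_f\big\{\mathcal D_\Lambda(f)+z\|f\|^2\big\},\qquad \mathcal D_\Lambda(f)=\sum_{\{x,y\}\subset\xi_L}c_{xy}\big((x-y)_1+f(x)-f(y)\big)^2 .$$

The minimum increases with $z$, and it increases when sites are added.

Fix $a\in(0,1)$ and $\varepsilon=a/1000$. For $M\ge e^{aN}$, set

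$$\ell=\lceil(\log M)^2\rceil,\qquad h=\begin{cases}1+\varepsilon,&\log M\le N^3,\\ 1+\sqrt{\log M},&\log M>N^3,\end{cases}\qquad c_h=e^{-N(h-1)}.$$

**PROPOSITION 4.1.** *For all large $N$ and all $M\ge e^{aN}$,*

$$S(M^{-19/10})\le S(M^{-2})+CM^{-1/100}+\ell^Cc_h,\tag{4.1}$$

$$\ell^{-C}c_h-M^{-1}\le S(M^{-2})\le\ell^Ce^{\varepsilon N}.\tag{4.2}$$

Let us first deduce the theorem. Take $a=\min\{\delta,1\}/2$ and $M_k=\exp\{aN(20/19)^k\}$, so that $M_{k+1}^{-19/10}=M_k^{-2}$. We sum (4.1) over $M=M_k$, $k\ge1$. There are $O(\log N)$ indices with $\log M_k\le N^3$, and for each of them $\ell^Cc_h\le N^Ce^{-\varepsilon N}$. The other indices give a rapidly convergent series. Hence

$$0\le S(e^{-2aN})-S(0)\le e^{-\varepsilon N/2}.$$

Next, apply (4.2) to $M=e^{aN}$, with $a$ replaced in the proposition by an arbitrarily small $a'$. This gives $S(e^{-2aN})=e^{o(N)}$, and therefore $S(0)=e^{o(N)}$.

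Finally, by (2.2),

$$S(z)-S(0)=\int_{(0,\infty)}\frac z{z+k}\,\nu(dk)$$

for a positive measure $\nu$. Thus $|S(z)-S(0)|\le\sqrt2\,(S(|z|)-S(0))$ for $\operatorname{Re}z\ge0$. Theorem 1.3 follows.

The idea of the proof of (4.1) is as follows. At $z=M^{-2}$, the minimizer is a priori of size $M$. We show that on the large clusters it is typically smaller by a power of $M$. It can then be truncated and used as a test function for a larger $z$. The use of a Poincaré inequality on the environment for this purpose goes back to Naddaf and Spencer and to Gloria and Otto [13].

### 4.1. The basic construction.

Set

$$z=M^{-2},\qquad\Pi=M^{1/100},\qquad n=\lceil M^{4/5}\rceil,\qquad M_*=M^2e^N.$$

For large $N$, each of $e^{\varepsilon N}$, $c_h^{-1}$ and $\ell^C$ is at most $M^{1/1000}$. Let $L$ be the least multiple of $n\ell$ exceeding $M^{10+10/a}$. Then $e^NM_*^2/L\le M^{-6}$.

We regard $\Lambda_L$ as a torus $\mathbb T$. Let $\mathcal D_{\mathbb T}$ be defined as $\mathcal D_\Lambda$, with $x-y$ replaced by its shortest representative. We let $\xi$ be a Poisson process on $\mathbb T$ with intensity

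$$\lambda\in[\lambda_c-\Pi^{-3},\lambda_c],$$

to be chosen below. Let $\Sigma$ be the minimum of $\mathcal D_{\mathbb T}(f)+z\|f\|^2$. From now on, $f$ denotes the minimizer.

Partition $\mathbb T$ into *blocks* $B$ of side $\ell$. Let $\hat B$ be the concentric cube of side $5\ell$. If $\xi\cap B$ has exactly one $h$-cluster of diameter at least $\ell/2$, let $\theta_B$ be the uniform probability on it. Otherwise let $\theta_B=0$. Let $\mathcal G$ be the event that:

1. every unit cube of the integer grid contains at most $\ell$ sites;
2. every $(1-\varepsilon)$-cluster has diameter at most $\ell$;
3. for every block, $\theta_B\ne0$, and $\xi\cap\hat B$ has exactly one $h$-cluster of diameter at least $\ell/2$.

**LEMMA 4.2.** *For every $p$, $\mathbb P(\mathcal G^c)=O(M^{-p})$.*

PROOF. Conditions 1 and 2 fail with probability at most $CL^de^{-c\ell}$.

For condition 3 with $h=1+\varepsilon$, we use the theorem of Penrose and Pisztora [19]; see also [18], Chapter 10. It implies that, for fixed supercritical parameters and fixed $t\in(0,1/2]$, a large cube of side $R$ contains exactly one cluster of diameter at least $tR$ with probability at least $1-e^{-cR}$. We apply it at intensity $\lambda_c$ and radius $h$. On $\hat B$, the law at intensity $\lambda$ has density at most $\exp\{\Pi^{-3}(5\ell)^d\}\le2$ with respect to the law at $\lambda_c$.

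If $h=1+\sqrt{\log M}$, subdivide the blocks into cubes of side between $h/(8d)$ and $h/(4d)$. Condition 3 holds when all these cubes are occupied. This fails with probability at most $L^d\exp\{-c(\log M)^{3/2}\}$. $\square$

Comparing with the zero function shows that $\Sigma\le Ce^N|\xi|^2$ and $\|f\|^2\le M^2\Sigma$. All the variables used below are thus bounded by polynomials in $M$ and $|\xi|$. Hence $\mathcal G^c$ contributes $O(M^{-p})$ to their expectations. By the Mecke formula, the same is true of the event $\xi\cup\{y\}\notin\mathcal G$ after integration over $y\in\mathbb T$. We shall omit these terms.

Assume that $\mathcal G$ holds. Call a site *connected* if its $h$-cluster has diameter larger than $\ell$. Consider the connected sites of $B$, together with the sites charged by $\theta_B$ or by $\theta_{B'}$ for a block $B'$ adjacent to $B$. By conditions 1 and 3, any two of them, say $x$ and $y$, are joined by a path in $\hat B$ with at most $\ell^C$ steps, each of conductance at least $c_h$. Schwarz' inequality gives

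$$(f(x)-f(y))^2\le\ell^C\big(1+c_h^{-1}\mathcal D_{\hat B}(f)\big),\tag{4.3}$$

where $\mathcal D_{\hat B}$ is the part of $\mathcal D_{\mathbb T}$ coming from pairs in $\hat B$.

We partition $\xi$ into *cells*. These are the $h$-clusters of diameter at most $\ell$, and the $(1-\varepsilon)$-clusters of connected sites. Choose a site $x^*$ in each cell, and put $f_0(x)=(x^*-x)_1$ on that cell. Then $|f_0|\le\ell$. In the sum

$$\Gamma(x)=\sum_yc_{xy}\big((x-y)_1+f_0(x)-f_0(y)\big)^2,$$

the terms with $y$ in the cell of $x$ vanish. By condition 1,

$$\Gamma(x)\le\ell^Ce^{\varepsilon N}\ \text{ for all }x,\qquad\Gamma(x)\le\ell^Cc_h\ \text{ if $x$ is not connected}.\tag{4.4}$$

In particular, on $\mathcal G$,

$$\Sigma\le\mathcal D_{\mathbb T}(f_0)+z\|f_0\|^2\le\ell^Ce^{\varepsilon N}L^d.\tag{4.5}$$

### 4.2. Truncation and boundary conditions.

For $k\ge\ell$, let $f^{[k]}$ be obtained from $f$ by truncating $f-f_0$ to $[-k,k]$. Let $A_k=\{|f-f_0|>k\}$.

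Each increment of $f^{[k]}$ is a convex combination of the corresponding increments of $f$ and $f_0$. It equals that of $f$ unless one endpoint lies in $A_k$. Hence

$$\mathcal D_{\mathbb T}(f^{[k]})\le\mathcal D_{\mathbb T}(f)+\sum_{x\in A_k}\Gamma(x).\tag{4.6}$$

**LEMMA 4.3.** *On $\mathcal G$, we have $|f|\le M\Pi$, and the minimizer of $\mathcal D_\Lambda+z\|\cdot\|^2$ is bounded by $M_*$.*

PROOF. We use Stampacchia's level set argument. On $A_k$ we have $f^2-(f^{[k]})^2\ge(|f-f_0|-k)^2$, because $|f_0|\le k$. The minimality of $f$ and (4.6) give

$$z\sum_{A_k}(|f-f_0|-k)^2\le|A_k|\max\Gamma .$$

Thus $|A_{k+t}|\le|A_k|/4$ for $t=2M(\max\Gamma)^{1/2}$. There are at most $C\ell L^d$ sites, so $|f|\le2\ell+Ct\log L\le M\Pi$.

For the box, repeat the argument with $f_0=0$ and $\max\Gamma\le\ell^Ce^N$. $\square$

**LEMMA 4.4.** (a) $\mathbb E\Sigma\le L^d\big(S(z)+M^{-1}\big)$.

(b) *Let $L'\in[L/2,L]$. Let $\tilde f$ be a function on the sites of $\Lambda_{L'}$, at intensity $\lambda_c$, which depends only on these sites and satisfies $|\tilde f|\le M_*$. Then, for every $z'>0$,*

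$$S(z')\le (L')^{-d}\,\mathbb E\big[\mathcal D_\Lambda(\tilde f)+z'\|\tilde f\|^2\big]+M^{-1}.$$

PROOF. For functions bounded by $M_*$, the pairs that cross the boundary of the box have expected total energy at most $Ce^NM_*^2L^{d-1}$. Consequently,

$$\mathbb E\sup_{|\tilde f|\le M_*}|\mathcal D_\Lambda(\tilde f)-\mathcal D_{\mathbb T}(\tilde f)|\le CM^{-6}L^d .\tag{4.7}$$

For (a), use the minimizer in the box as a test function on the torus, and recall that $\lambda\le\lambda_c$. For (b), tile a large cube with translates of $\Lambda_{L'}$, use $\tilde f$ in each of them, and let the cube grow. $\square$

We can now prove (4.2), taking $\lambda=\lambda_c$. The upper bound follows from Lemma 4.4(b) with $\tilde f=f_0\mathbf 1_{\mathcal G}$, together with (4.5) and (4.7).

For the lower bound, consider a row of blocks in the first direction. On $\mathcal G$, the paths used for (4.3) can be concatenated into a closed path that winds once around $\mathbb T$ and has at most $\ell^CL$ steps. Along it, the increments of $x_1+f$ add up to $L$. Its energy is therefore at least $c_hL\ell^{-C}$. There are $(L/\ell)^{d-1}$ rows, and each pair of sites is used a bounded number of times. Hence $\Sigma\ge\ell^{-C}c_hL^d$ on $\mathcal G$, and Lemma 4.4(a) concludes.

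### 4.3. The variance estimate.

Partition $\mathbb T$ into cubes $I$, each made of $n^d$ blocks. Set

$$\theta=n^{-d}\sum_{B\subset I}\theta_B,\qquad Y_I=\sum_x\theta(x)f(x).$$

Reflection of the first coordinate about the center of $I$ changes the sign of $Y_I$. Hence $\mathbb EY_I=0$.

**LEMMA 4.5.** *There exists $\lambda\in[\lambda_c-\Pi^{-3},\lambda_c]$ such that $\mathbb EY_I^2\le CM^{8/5}\Pi^6$ for all $I$.*

PROOF. By translation invariance, it suffices to consider one cube $I$. Let $G=(z+A)^{-1}$ on the torus, and let $R=\langle\theta,G\theta\rangle$. Since $zG$ is a Markov operator,

$$\|G\theta\|_\infty\le M^2n^{-d},\qquad 0\le R\le M^2n^{-d}.$$

A superscript $y$ will refer to the configuration $\xi\cup\{y\}$. We use two standard facts on the Poisson process ([15], Chapters 18 and 19):

$$\operatorname{Var}Y_I\le\lambda\int_{\mathbb T}\mathbb E(Y_I^y-Y_I)^2\,dy,\qquad \frac d{d\lambda}\mathbb E_\lambda R=\int_{\mathbb T}\mathbb E_\lambda(R^y-R)\,dy .$$

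By the mean value theorem, we can choose $\lambda$ in the given interval so that

$$\Big|\int_{\mathbb T}\mathbb E(R^y-R)\,dy\Big|\le\Pi^3M^2n^{-d}.\tag{4.8}$$

For $s,t\in\mathbb R$, consider

$$q(s,t)=\min_\phi\Big\{\sum_{\{x,x'\}}c_{xx'}\big(s(x-x')_1+\phi(x)-\phi(x')\big)^2+z\|\phi\|^2+2t\langle\theta,\phi\rangle\Big\}.$$

The minimizer is $sf-tG\theta$, so that

$$q(s,t)=s^2\Sigma+2st\langle\theta,f\rangle-t^2\langle\theta,G\theta\rangle .$$

If we add the site $y$ and keep $\theta$ fixed, $q$ can only increase. The increase is thus a nonnegative quadratic form in $(s,t)$, and its discriminant gives

$$\langle\theta,f^y-f\rangle^2\le(\Sigma^y-\Sigma)\,U_y,\qquad U_y:=\langle\theta,(G-G^y)\theta\rangle\ge0 .\tag{4.9}$$

We estimate the two factors. Suppose that $\xi$ and $\xi\cup\{y\}$ both belong to $\mathcal G$. As a test function for $\Sigma^y$, take $(y-x)_1$ on the $(1-\varepsilon)$-cluster of $y$, and $f$ elsewhere. Pairs inside this cluster cost nothing. Pairs leaving it have length larger than $1-\varepsilon$. Hence, by condition 1 and Lemma 4.3,

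$$\Sigma^y-\Sigma\le\ell^Ce^{\varepsilon N}(M\Pi)^2\le M^2\Pi^3 .\tag{4.10}$$

Next, $\theta^y=\theta$ unless $y\in I$, and in any case $\|\theta^y-\theta\|_1\le2n^{-d}$. Therefore

$$U_y=(R-R^y)+\langle\theta^y-\theta,G^y(\theta^y+\theta)\rangle\le(R-R^y)+4M^2n^{-2d}\,\mathbf 1\{y\in I\}.$$

The volume of $I$ is $n^d\ell^d$. Hence (4.8) yields

$$\int_{\mathbb T}\mathbb EU_y\,dy\le2\Pi^3M^2n^{-d}.\tag{4.11}$$

Finally, write

$$Y_I^y-Y_I=\langle\theta,f^y-f\rangle+\langle\theta^y-\theta,f^y\rangle .$$

By Lemma 4.3, the last term is at most $2n^{-d}M\Pi\,\mathbf 1\{y\in I\}$ in absolute value. Combining this with (4.9)–(4.11), we obtain

$$\mathbb EY_I^2\le CM^4\Pi^6n^{-d}.$$

Since $d\ge3$, we have $n^d\ge M^{12/5}$, and the lemma follows. $\square$

### 4.4. Conclusion.

Fix $\lambda$ as in Lemma 4.5, and let $\bar f_B=\langle\theta_B,f\rangle$. On $\mathcal G$, (4.3) and (4.5) give

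$$\sum_{B\sim B'}(\bar f_B-\bar f_{B'})^2\le\Pi L^d,\qquad\sum_{x\text{ connected}}f(x)^2\le\ell^C\sum_B\bar f_B^{\,2}+\Pi L^d,$$

where $B\sim B'$ means that the blocks are adjacent. The Poincaré inequality for a discrete cube of side $n$, applied in each $I$, gives

$$\sum_B\bar f_B^{\,2}\le Cn^2\sum_{B\sim B'}(\bar f_B-\bar f_{B'})^2+2n^d\sum_IY_I^2 .$$

By Lemma 4.5, it follows that

$$\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_{x\text{ connected}}f(x)^2\Big]\le M^{8/5}\Pi^7L^d=M^{1.67}L^d .$$

Let $k=M^{9/10}$ and $\tilde f=f^{[k]}\mathbf 1_{\mathcal G}$, so that $|\tilde f|\le2k$. On $A_k$ we have $|f|\ge k/2$. Hence the expected number of connected sites in $A_k$ is at most $4M^{-0.13}L^d$. Using (4.4), (4.6), (4.7) and Lemma 4.4(a), we find

$$L^{-d}\,\mathbb E\Big[\mathcal D_\Lambda(\tilde f)+M^{-19/10}\|\tilde f\|^2\Big]\le S(M^{-2})+CM^{-1/10}+\ell^Cc_h .\tag{4.12}$$

It remains to return from the intensity $\lambda$ to $\lambda_c$. Let $t=(\lambda_c/\lambda)^{1/d}$, so that $1\le t\le1+C\Pi^{-3}$. The set $\xi/t$ is a Poisson process of intensity $\lambda_c$ in $\Lambda_{L/t}$. We apply Lemma 4.4(b) to the function $x/t\mapsto\tilde f(x)/t$.

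For $|x-y|\le\ell$, the contraction multiplies $c_{xy}$ by at most $e^{N(t-1)\ell}\le1+\Pi^{-2}$. The longer pairs contribute at most $CM^2e^{-N\ell/3}$ per unit volume in expectation. Thus $S(M^{-19/10})$ is at most $1+C\Pi^{-2}$ times the right-hand side of (4.12), plus $CM^{-1}$.

By (4.2), the right-hand side of (4.12) is at most $\Pi$. The additional error is therefore $O(\Pi^{-1})=O(M^{-1/100})$. This proves (4.1), and completes the proofs of Proposition 4.1 and Theorem 1.3. $\square$

## REFERENCES

[1] Ambegaokar, V., Halperin, B. I. and Langer, J. S. (1971). Hopping conductivity in disordered systems. *Phys. Rev. B* **4** 2612–2620.

[2] Armstrong, S. and Kuusi, T. (2024). Renormalization group and elliptic homogenization in high contrast. arXiv:2405.10732.

[3] Austin, I. G. and Mott, N. F. (1969). Polarons in crystalline and non-crystalline materials. *Adv. Phys.* **18** 41–102.

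[4] Böttger, H. and Bryksin, V. V. (1985). *Hopping Conduction in Solids*. Akademie-Verlag, Berlin.

[5] Caputo, P. and Faggionato, A. (2007). Isoperimetric inequalities and mixing time for a random walk on a random point process. *Ann. Appl. Probab.* **17** 1707–1744.

[6] Caputo, P., Faggionato, A. and Prescott, T. (2013). Invariance principle for Mott variable range hopping and other walks on point processes. *Ann. Inst. H. Poincaré Probab. Statist.* **49** 654–697.

[7] Dyre, J. C. and Schrøder, T. B. (2000). Universality of ac conduction in disordered solids. *Rev. Mod. Phys.* **72** 873–892.

[8] Faggionato, A. (2023). Mott's law for the v.r.h. random resistor network and for Mott's random walk. arXiv:2301.06318.

[9] Faggionato, A. and Hartarsky, I. (2025). Crossings and diffusion in Poisson driven marked random connection models. arXiv:2507.03965.

[10] Faggionato, A. and Mathieu, P. (2008). Mott law as upper bound for a random walk in a random environment. *Comm. Math. Phys.* **281** 263–286.

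[11] Faggionato, A. and Mimun, H. A. (2019). Connection probabilities in Poisson random graphs with uniformly bounded edges. *ALEA* **16** 463–486.

[12] Faggionato, A., Schulz-Baldes, H. and Spehner, D. (2006). Mott law as lower bound for a random walk in a random environment. *Comm. Math. Phys.* **263** 21–64.

[13] Gloria, A. and Otto, F. (2011). An optimal variance estimate in stochastic homogenization of discrete elliptic equations. *Ann. Probab.* **39** 779–856.

[14] Klein, A., Lenoble, O. and Müller, P. (2007). On Mott's formula for the ac-conductivity in the Anderson model. *Ann. of Math.* **166** 549–577.

[15] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[16] Lohmann, S., Fischer, Q. E., Leiber, J. and Maass, P. (2026). Universal time-temperature scaling of conductivities in random site energy and associated random barrier model. arXiv:2601.07731.

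[17] Meester, R. and Roy, R. (1996). *Continuum Percolation*. Cambridge Univ. Press.

[18] Penrose, M. (2003). *Random Geometric Graphs*. Oxford Univ. Press.

[19] Penrose, M. and Pisztora, A. (1996). Large deviations for discrete and continuous percolation. *Adv. in Appl. Probab.* **28** 29–52.

[20] Pollak, M. (1971). On the frequency dependence of conductivity in amorphous solids. *Philos. Mag.* **23** 519–542.

[21] Pollak, M. and Geballe, T. H. (1961). Low-frequency conductivity due to hopping processes in silicon. *Phys. Rev.* **122** 1742–1753.
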